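# The Holm–Jørgensen correspondence for higher cluster tilting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal U$ be an $n$-cluster tilting subcategory, $n\ge2$, of a triangulated category $\mathsf D$ with Serre functor $S$. Suppose that $\mathsf D/\mathcal U$ has finite global dimension. We prove that projection is a bijection from the $n$-cluster tilting subcategories of $\mathsf D$ to the $S\Sigma^{-n}$-stable support tilting subcategories of $\mathsf D/\mathcal U$. No finite length, Calabi–Yau or enhancement hypothesis is needed. The main ingredient is a dichotomy: the global dimension of $\mathsf D/\mathcal U$ is infinite or at most $n-1$. For $n=2$, $\tau$-tilting theory removes the hypothesis on global dimension. For $n\ge3$ we show that this hypothesis is necessary when $\mathsf D$ is $n$-Calabi–Yau and $\mathcal U$ has no loops.

## 1. Introduction

Throughout, $k$ is an algebraically closed field. The category $\mathsf D$ is skeletally small, $k$-linear and triangulated, with finite dimensional Hom spaces, split idempotents and Serre functor $S$. Subcategories are full and closed under isomorphisms, finite sums and summands. Fix $n\ge2$ and put
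$$d=n-1,\qquad \nu=S\Sigma^{-n}.$$

A subcategory $\mathcal V$ is *$n$-rigid* if $\mathsf D(\mathcal V,\Sigma^j\mathcal V)=0$ for $1\le j\le d$. It is *maximal $d$-orthogonal* if
$$\mathcal V=\{y\mid \mathsf D(\mathcal V,\Sigma^jy)=0,\ 1\le j\le d\}=\{y\mid \mathsf D(y,\Sigma^j\mathcal V)=0,\ 1\le j\le d\}.$$
It is *$n$-cluster tilting* if it is also precovering and preenveloping. We fix an $n$-cluster tilting subcategory $\mathcal U$ and put
$$\mathsf A=\mathsf D/\mathcal U,\qquad \mathcal P=\Sigma^{-d}\mathcal U,\qquad \mathcal M=\operatorname{add}(\mathcal P\cup\mathcal U).$$

### Previous results

Let $n=2$. Then $\mathsf A$ is abelian and Gorenstein of dimension at most one [KR1, KZ]. Assuming that it has finite global dimension, Holm and Jørgensen [HJ, Theorems B, C] proved two results. Cluster tilting subcategories project to support tilting subcategories. If all objects of $\mathsf A$ have finite length, then $\nu$-stable support tilting subcategories lift uniquely to maximal $1$-orthogonal subcategories. They asked when these lifts are cluster tilting [HJ, Remark 3.7, §4.3].

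Extensions appear in [B] and [LZ]. Adachi–Iyama–Reiten [AIR] and Yang–Zhou–Zhu [YZZ] removed the hypothesis on global dimension by using support $\tau$-tilting.

For $n\ge3$, the best results I know are the following.

* In the higher cluster category of a finite acyclic quiver, cluster tilting objects correspond bijectively to silting objects in a fundamental domain [BRT].
* For cluster categories of Calabi–Yau dg algebras $\Pi$, the map from such silting objects to cluster tilting objects is injective. Iyama and Yang [IYa] asked whether it is bijective. Hanihara and Iyama [HI] gave counterexamples, and determined when it is bijective under the assumption that $H^0\Pi$ is hereditary.
* Zhang, Zhou and Zhu [ZZZ] obtained a bijection for *two-term* higher cluster tilting objects in algebraic Calabi–Yau categories, assuming that small negative extensions vanish.
* For algebraic $\mathsf D$, Mochizuki [M] identified $\mathsf A$ with an extended module category over a truncated dg category.

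### Definitions

A morphism $f:x\to y$ *kills* a subcategory $\mathcal C$ if $\mathsf D(\mathcal C,f)=0$. If $\mathcal C$ is precovering, complete a minimal precover $c\to x$ to a triangle
$$\Omega_{\mathcal C}x\to c\to x\xrightarrow{\ \varepsilon\ }\Sigma\Omega_{\mathcal C}x .$$
A morphism out of $x$ kills $\mathcal C$ exactly when it factors through $\varepsilon$. For $j\ge1$, let $E^j_{\mathcal C}(x,y)$ be the space of morphisms $\Omega_{\mathcal C}^{j-1}x\to\Sigma y$ which kill $\mathcal C$. We write
$$\operatorname{Ext}^j_{\mathsf A}=E^j_{\mathcal M},\qquad \mathbb E^j=E^j_{\mathcal P}.$$

The groups $\operatorname{Ext}^j_{\mathsf A}$ are those of the natural extriangulated structure on $\mathsf A$ [NP, Proposition 3.30], whose projectives are $\mathcal P$. For $n=2$ they are the usual Ext groups. An object $x$ has projective dimension at most $r$ if and only if $\Omega^r_{\mathcal M}x\in\mathcal M$. The global dimension of $\mathsf A$ is the supremum of the projective dimensions.

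Put $H_i(x)=\mathsf D(\Sigma^i-,x)|_{\mathcal P}\in\operatorname{mod}\mathcal P$. The functors $H_0,\dots,H_{d-1}$ vanish on $\mathcal U$, so they are defined on $\mathsf A$. The *support* $\operatorname{supp}x$ is the set of indecomposable $p\in\mathcal P$ such that $H_i(x)(p)\neq0$ for some $0\le i\le d-1$. The support of a subcategory is the union of the supports of its objects.

**Definition.** A subcategory $\mathcal W\subseteq\mathsf A$ is *support tilting* if:

* **(T1)** it is precovering and preenveloping;
* **(T2)** $\operatorname{Ext}_{\mathsf A}^n(\mathcal W,-)=0$;
* **(T3)** $\operatorname{Ext}_{\mathsf A}^{>0}(\mathcal W,\mathcal W)=0$;
* **(T4)** whenever $\operatorname{supp}y\subseteq\operatorname{supp}\mathcal W$ and $\operatorname{Ext}_{\mathsf A}^{>0}(\mathcal W,y)=0$, there is a morphism $w\to y$ with $w\in\mathcal W$ which is surjective on $H_0$.

For $n=2$ and finite global dimension, this is equivalent to the definition in [HJ]; see Remark 4.2.

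### Results

**Theorem 1.** *The following are equivalent.*

* *(a) Every object of $\mathsf A$ has finite projective dimension.*
* *(b) $\operatorname{gl.dim}\mathsf A\le n-1$.*
* *(c) $\operatorname{mod}\mathcal U$ is hereditary, and $\mathsf D(\mathcal U,\Sigma^{-i}\mathcal U)=0$ for $1\le i\le n-2$.*

**Theorem 2 (main theorem).** *Suppose that $\mathsf A$ has finite global dimension. Then projection induces a bijection*
$$\{n\text{-cluster tilting subcategories of }\mathsf D\}\longrightarrow\{\text{support tilting }\mathcal W\subseteq\mathsf A\text{ with }\nu\mathcal W=\mathcal W\}.$$
*The $n$-cluster tilting lift of $\mathcal W$ is its only maximal $d$-orthogonal lift.*

To treat arbitrary global dimension, call $\mathcal X\subseteq\mathsf D$ *$\mathcal U$-silting* if
$$\mathbb E^{>0}(\mathcal X,\mathcal X)=0\quad\text{and}\quad\mathcal U\subseteq\mathcal X*\Sigma\mathcal X*\dots*\Sigma^d\mathcal X.$$
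For $n=2$, these are the subcategories which correspond to support $\tau$-tilting subcategories of $\mathsf A$; see [YZZ] and [LPZ, §2].

**Theorem 3.**

1. *Every precovering, $\nu$-stable, $\mathcal U$-silting subcategory is $n$-cluster tilting.*
2. *Let $n\ge3$. Suppose that $\nu u\cong u$ for all $u\in\mathcal U$ and that the quiver of $\mathcal U$ has no loops. Then every $n$-cluster tilting subcategory is $\mathcal U$-silting if and only if $\mathsf A$ has finite global dimension.*

**What is new.** The contribution is the case $n\ge3$ of these theorems. Theorem 2 extends both theorems of [HJ] to every $n$, drops finite length, and shows that the lifts are always cluster tilting. Its case $n=2$ answers the question in [HJ], but is close to the results of [B, YZZ], and I claim no priority for that case. In Theorem 1, heredity and the vanishing of negative extensions are conclusions, whereas they are hypotheses in [KR2]. Theorem 3(2) replaces the assumption "$H^0\Pi$ is hereditary" in the classification of [HI] by "$H^0\Pi$ has no loops" (Corollary 6.1).

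## 2. Preliminaries

Write $\mathcal C^{[a,b]}=\Sigma^a\mathcal C*\dots*\Sigma^b\mathcal C$, which is zero if $b<a$. We use the following standard facts about an $n$-cluster tilting subcategory $\mathcal C$ [IYo, §§2–3].

We have $\nu\mathcal C=\mathcal C$ and $\mathsf D=\mathcal C^{[a,a+d]}$ for all $a$. For $a\le b\le a+d$,
$$\begin{aligned}\mathcal C^{[a,b]}&=\{x\mid\mathsf D(\Sigma^i\mathcal C,x)=0\text{ for }b-d\le i<a\}\\&=\{x\mid\mathsf D(x,\Sigma^i\mathcal C)=0\text{ for }b<i\le a+d\}.\end{aligned}\tag{2.1}$$
Also $\Omega^j_{\mathcal C}x\in\mathcal C^{[0,d-j]}$, so $\mathbb E^j=0$ for $j\ge n$.

The category $\mathcal C$ is a dualizing variety in the sense of [AR]. Thus the categories of finitely presented left and right $\mathcal C$-modules are abelian, contain all simple modules, and have projective covers and injective envelopes. Their nonzero objects have nonzero top and socle. We write $L_t$ for the simple $\mathcal P$-module at an indecomposable $t$.

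For $z\in\mathcal P*\Sigma\mathcal P$, the map $\mathsf D(z,y)\to\operatorname{Hom}(H_0z,H_0y)$ is surjective. We also use the elementary *ghost lemma*: if $f_l$ kills $\Sigma^l\mathcal C$ for each $l$, then a composite $f_b\cdots f_a$ kills $\mathcal C^{[a,b]}$.

**Lemma 2.1.** *Let $\mathcal C$ be any subcategory. A morphism $f:x\to y$ kills $\mathcal C$ if and only if $\mathsf D(f,S\mathcal C)=0$. Under Serre duality, the annihilator of the space of such $f$ consists of the morphisms $y\to Sx$ which factor through $S\mathcal C$.*

*Proof.* The dual of $\mathsf D(c,f)$ is $\mathsf D(f,Sc)$. For $a:c\to x$, the dual of $\mathsf D(a,y)$ is $\mathsf D(y,Sa)$. ∎

Since $\Sigma\mathcal U=S\mathcal P$, the lemma gives $\operatorname{Ext}^j_{\mathsf A}(-,\mathcal U)=0$. Clearly $\operatorname{Ext}^j_{\mathsf A}(\mathcal U,-)=0$ too, so these groups are indeed defined on $\mathsf A$.

For $1\le j\le d$, let $G^j(x,y)$ be the space of morphisms $x\to\Sigma^jy$ which kill $\mathcal P^{[0,j-1]}$. The next lemma extends a duality of Palu [P] for $n=2$.

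**Lemma 2.2.** *For $1\le j\le d$ there is a surjection $\gamma:\mathbb E^j(x,y)\to G^j(x,y)$, and*
$$\dim\mathsf D(x,\Sigma^jy)=\dim G^j(x,y)+\dim G^{n-j}(y,\nu x).$$

*Proof.* The composite $\varepsilon^j:x\to\Sigma^j\Omega^j_{\mathcal P}x$ has cocone in $\mathcal P^{[0,j-1]}$ and target in $\mathcal P^{[j,d]}$. There are no nonzero morphisms from the first of these categories to the second. Hence $G^j(x,y)$ consists of the morphisms which factor through $\varepsilon^j$, or equivalently through $\mathcal P^{[j,d]}$. So $\gamma(\delta)=\Sigma^{j-1}\delta\circ\varepsilon^{j-1}$ defines a surjection.

By Lemma 2.1, the annihilator of $G^j(x,y)$ consists of the morphisms $\Sigma^jy\to\Sigma^n\nu x$ which factor through $\mathcal P^{[n,n+j-1]}$. Applying $\Sigma^{-j}$ identifies this space with $G^{n-j}(y,\nu x)$. ∎

**Lemma 2.3.** *Let $\mathcal X$ be precovering, $\nu$-stable and $n$-rigid. Put*
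$$\mathcal Y=\{y\mid\mathsf D(\mathcal X,\Sigma^jy)=0,\ 1\le j\le d\}.$$
*Suppose that each $y\in\mathcal Y$ receives a morphism from $\mathcal X$ which is surjective on $H_0$. Then $\mathcal X$ is $n$-cluster tilting.*

*Proof.* Serre duality and $\nu$-stability give $\mathcal Y=\{y\mid \mathsf D(y,\Sigma^j\mathcal X)=0,\ 1\le j\le d\}$. For any object $y_0$, use $\mathcal X$-precovers to form triangles
$$y_{i+1}\to x_i\to y_i\to\Sigma y_{i+1}.$$

Suppose that $y_0\in\mathcal Y$. The long exact Hom sequences show that all $y_i$ lie in $\mathcal Y$. By hypothesis, all the connecting morphisms therefore kill $\mathcal P$. Since $y_0\in\mathcal P^{[0,d]}$, the ghost lemma shows that the composite
$$y_0\to\Sigma y_1\to\dots\to\Sigma^ny_n$$
is zero. For $1\le i\le d$, the map $\mathsf D(y_0,\Sigma^iy_i)\to\mathsf D(y_0,\Sigma^{i+1}y_{i+1})$ is injective, because $\mathsf D(y_0,\Sigma^ix_i)=0$. So $y_0\to\Sigma y_1$ is zero and $y_0\in\mathcal X$. Thus $\mathcal X=\mathcal Y$.

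For arbitrary $y_0$, the long exact sequences give $y_d\in\mathcal Y=\mathcal X$. Hence $\mathsf D=\mathcal X^{[0,d]}$, and after shifting, $\mathsf D=\mathcal X^{[-d,-1]}*\mathcal X$. Such a decomposition of an object provides an $\mathcal X$-preenvelope. ∎

**Proof of Theorem 3(1).** Lemma 2.2 shows that $\mathcal X$ is $n$-rigid. We have $\mathcal P\subseteq\mathcal X^{[-d,-1]}*\mathcal X$ and $\mathsf D(\mathcal X^{[-d,-1]},\mathcal Y)=0$. So a $\mathcal P$-precover of any $y\in\mathcal Y$ factors through $\mathcal X$, and Lemma 2.3 applies. ∎

## 3. Consequences of condition (c)

Let $\mathcal Z$ consist of the objects $z$ which admit a triangle
$$p_1\to p_0\to z\to\Sigma p_1\tag{3.1}$$
with $p_0,p_1\in\mathcal P$ and $H_0p_1\to H_0p_0$ injective. Note that $H_1(z\to\Sigma p_1)=0$.

Condition (c) says that $\operatorname{mod}\mathcal P$ is hereditary and that $H_i(\mathcal P)=0$ for $1\le i\le d-1$. Under this condition every finitely presented module has the form $H_0z$ with $z\in\mathcal Z$, and (3.1) gives
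$$H_l(z)=0\qquad(z\in\mathcal Z,\ 1\le|l|\le d-1).\tag{3.2}$$

**Proposition 3.1.** *Assume (c).*

1. *Each indecomposable object outside $\mathcal U$ has the form $\Sigma^iz$ with $z\in\mathcal Z$ and $0\le i\le d-1$.*
2. *The map $\gamma:\mathbb E^j(x,y)\to G^j(x,y)$ is bijective for $1\le j\le d$.*
3. *If $x$ has no nonzero summand in $\mathcal U$, then $\operatorname{Ext}^j_{\mathsf A}(x,y)=\mathbb E^j(x,y)$ for all $j\ge1$. In particular, (b) holds.*

*Proof.* (1) We show by induction on $m$, for $1\le m\le d$, that each $x\in\mathcal P^{[0,m]}$ is a sum of objects from the categories $\Sigma^i(\mathcal P*\Sigma\mathcal P)$ with $0\le i<m$. This is trivial for $m=1$.

Let $m\ge2$. Write $x$ as the cone of a morphism $q\oplus y\to p$, where $p,q\in\mathcal P$ and $y\in\mathcal P^{[0,m-1]}$ has no nonzero summand in $\mathcal P$. We claim that $\mathsf D(y,p)=0$.

By induction, an indecomposable summand $y'$ of $y$ lies in $\mathcal P^{[1,d-1]}$ or in $\mathcal P*\Sigma\mathcal P$. In the first case $\mathsf D(y',p)=0$ by (c). In the second case, let $f:y'\to p$. The image of $H_0f$ is projective, so it splits off $H_0y'$. The splitting maps lift to $\mathsf D$ and give a summand of $y'$ in $\mathcal P$. Thus $H_0f=0$. So $f$ factors through $\Sigma\mathcal P$, and $f=0$ by (c).

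It follows that $x\cong\Sigma y\oplus\operatorname{cone}(q\to p)$, which completes the induction. By heredity, each object of $\mathcal P*\Sigma\mathcal P$ has the form $z\oplus\Sigma p'$ with $z\in\mathcal Z$ and $p'\in\mathcal P$. Since $\mathcal P\subseteq\mathcal Z$ and $\Sigma^d\mathcal P=\mathcal U$, this proves (1).

(2) We may assume that $x=\Sigma^iz$ with $z\in\mathcal P*\Sigma\mathcal P$ and $0\le i\le d-1$. Then $\varepsilon^l$ is invertible for $l\le i$, so $\gamma$ is injective for $j\le i+1$. Also $\Omega^{i+1}_{\mathcal P}x\in\mathcal P$, so $\mathbb E^j(x,-)=0$ for $j>i+1$.

(3) Let $x=\Sigma^iz$ be as in (1). Its $\mathcal P$-precover is an $\mathcal M$-precover, because $H_d(\varepsilon)=0$. For $i\ge1$ this vanishing follows from (3.2). For $i=0$ and $d\ge2$ it follows from $H_d(\Sigma p_1)=0$. For $d=1$ it was noted after (3.1).

The object $\Omega_{\mathcal P}x$ is again of this form. Hence the $\mathcal P$-resolution and the $\mathcal M$-resolution of $x$ coincide. ∎

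## 4. The bijection

In this section we prove Theorem 2 under condition (c). Section 5 shows that finite global dimension implies (c).

### Projecting

Let $\mathcal V$ be $n$-cluster tilting, with image $\mathcal W$ in $\mathsf A$. Then $\mathcal W$ inherits $\nu$-stability and (T1) from $\mathcal V$. Proposition 3.1 gives (T2) and (T3).

Let $y$ satisfy the hypotheses of (T4). We may assume that $y$ is indecomposable and $H_0y\ne0$. Then $y\in\mathcal Z$, by Proposition 3.1(1) and (3.2).

We claim that $G^j(v,y)=0$ for $1\le j\le d$ and every indecomposable $v\in\mathcal V$. For $v\notin\mathcal U$ this follows from Proposition 3.1. For $v=\Sigma^dp\in\mathcal U$, rigidity of $\mathcal V$ gives $p\notin\operatorname{supp}\mathcal W$. Thus $p\notin\operatorname{supp}y$, which says that $\mathsf D(v,\Sigma^jy)=0$ for $1\le j\le d$.

Since $\nu$ preserves $\mathcal V$ and $\mathcal P$, we also have $G^j(\mathcal V,\nu y)=0$. By Lemma 2.2, every morphism from $y$ to $\Sigma^j\mathcal V$ kills $\mathcal P^{[0,j-1]}$. As $y\in\mathcal P^{[0,1]}$, it follows that $\mathsf D(y,\Sigma^j\mathcal V)=0$ for $2\le j\le d$.

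By (2.1) there is a triangle $v\to y\to\Sigma v'\to\Sigma v$ with $v,v'\in\mathcal V$. Its second morphism kills $\mathcal P$, so $v\to y$ is surjective on $H_0$. This proves (T4).

### Lifting

The following lemma replaces the finite length hypothesis of [HJ].

**Lemma 4.1.** *Let $\mathcal B_0,\dots,\mathcal B_{h-1}$ be subcategories of the hereditary category $\operatorname{mod}\mathcal P$, with $\operatorname{Ext}^1(\mathcal B_j,\mathcal B_i)=0$ for $i\le j$. Suppose that projectives have $\mathcal B_i$-preenvelopes for all $i$. Then each projective $F$ has a chain of projective submodules $F=F_0\supseteq\dots\supseteq F_h$ such that $F_j/F_{j+1}$ embeds in an object of $\mathcal B_j$, and $\operatorname{Hom}(F_h,\mathcal B_i)=0$ for all $i$.*

*Proof.* Let $F_{j+1}$ be the kernel of a $\mathcal B_j$-preenvelope of $F_j$. For $i\le j$, heredity gives $\operatorname{Ext}^1(F_j/F_{j+1},\mathcal B_i)=0$. So the restriction map $\operatorname{Hom}(F_j,\mathcal B_i)\to\operatorname{Hom}(F_{j+1},\mathcal B_i)$ is surjective. It is zero for $i=j$ by the preenvelope property, and for $i<j$ by induction. ∎

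**Remark 4.2.** For $n=2$, the last axiom in [HJ, Definition 2.1] is (T4) with the support condition replaced by "$y$ is a subquotient of an object of $\mathcal W$". Given heredity, (T1) and (T3), the two conditions on $y$ are equivalent.

Indeed, subquotients clearly satisfy the support condition. Conversely, apply the lemma with $h=1$ and $\mathcal B_0=\mathcal W$ to a projective cover $F\to y$. The support condition gives $\operatorname{Hom}(F_1,y)=0$. So $y$ is a quotient of $F/F_1$, which embeds in an object of $\mathcal W$.

Now let $\mathcal W$ be a $\nu$-stable support tilting subcategory. Let $\mathcal W'\subseteq\mathsf D$ consist of the objects with image in $\mathcal W$ and no nonzero summand in $\mathcal U$. Let $\mathcal Q\subseteq\mathcal P$ be the additive closure of the indecomposables outside $\operatorname{supp}\mathcal W$. Following the construction in [HJ], put
$$\mathcal X=\operatorname{add}(\mathcal W'\cup\Sigma^d\mathcal Q).$$
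This is a $\nu$-stable subcategory with image $\mathcal W$.

**Step 1: $\mathcal X$ is $n$-rigid.** Let $1\le j\le d$. Proposition 3.1 and (T3) give $G^j(\mathcal W',\mathcal X)=0$. The definition of $\mathcal Q$ gives $\mathsf D(\Sigma^d\mathcal Q,\Sigma^j\mathcal X)=0$. So $G^j(\mathcal X,\mathcal X)=0$, and Lemma 2.2 applies.

**Step 2: each $u=\Sigma^dp\in\mathcal U$ has a $\Sigma^d\mathcal Q$-precover.** For $0\le i\le d-1$, put $\mathcal B_i=\operatorname{add}H_i(\mathcal W')$. By Proposition 3.1(1) and (3.2), this is the additive closure of the modules $H_0z$ with $z\in\mathcal Z$ and $\Sigma^iz\in\mathcal W'$. For $p'\in\mathcal P$, a $\mathcal W$-preenvelope $\Sigma^ip'\to w$ gives a $\mathcal B_i$-preenvelope $H_0p'\to H_iw$.

For $z,z'\in\mathcal Z$, the triangle (3.1) gives a natural embedding
$$\operatorname{Ext}^1(H_0z,H_0z')=\operatorname{Coker}\bigl(\mathsf D(p_0,z')\to\mathsf D(p_1,z')\bigr)\hookrightarrow\mathsf D(z,\Sigma z').\tag{4.1}$$
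Suppose that $\Sigma^jz,\Sigma^iz'\in\mathcal W'$ with $0\le i\le j\le d-1$. Then the last group vanishes by Step 1, since $1\le1+j-i\le d$.

We can therefore apply Lemma 4.1 to $F=H_0p$. It gives $F_d=H_0q$ with $q\in\mathcal Q$, and $\operatorname{Hom}(H_0\mathcal Q,F/F_d)=0$. Hence $q\to p$ is a $\mathcal Q$-precover. Now apply $\Sigma^d$.

**Step 3: each $u=\Sigma^dp\in\mathcal U$ has a $\mathcal W'$-precover.** Choose an exact sequence
$$0\to H_0p\to I\to H_0\bar z\to0$$
with $I$ injective and $\bar z\in\mathcal Z$. For $z'=p$ the map (4.1) is bijective, since $\mathsf D(p_0,\Sigma p)=0$. So this sequence corresponds to a morphism $\xi:\bar z\to\Sigma p$.

Every extension with kernel $H_0p$ is a pullback of this sequence. Hence every morphism from $\mathcal Z$ to $\Sigma p$ factors through $\xi$. Moreover, $\mathsf D(\Sigma^i\mathcal Z,u)=0$ for $0\le i\le d-2$. Thus every morphism from $\mathcal W'$ to $u$ factors through $\Sigma^{d-1}\xi$.

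The morphism $\xi$ factors through the connecting morphism in the triangle (3.1) of $\bar z$. So $H_1\xi=0$, that is, $\Sigma^{d-1}\xi$ kills $\mathcal U$. Let $w\to\Sigma^{d-1}\bar z$, with $w\in\mathcal W'$, represent a $\mathcal W$-precover in $\mathsf A$. Its composite with $\Sigma^{d-1}\xi$ is then a $\mathcal W'$-precover of $u$.

**Step 4: $\mathcal X$ is $n$-cluster tilting.** Given $x\in\mathsf D$, let $w\to x$ represent a $\mathcal W$-precover, and let $u\to x$ be a $\mathcal U$-precover. Steps 2 and 3 provide an $\mathcal X$-precover $x'\to u$. Then $w\oplus x'\to x$ is an $\mathcal X$-precover.

Suppose that $\mathsf D(\mathcal X,\Sigma^jy)=0$ for $1\le j\le d$. Then $\operatorname{supp}y\subseteq\operatorname{supp}\mathcal W$, and $\operatorname{Ext}^{>0}_{\mathsf A}(\mathcal W,y)=0$ by Proposition 3.1. So (T4) verifies the hypothesis of Lemma 2.3.

**Step 5: uniqueness.** Let $\mathcal V$ be maximal $d$-orthogonal with image $\mathcal W$. Its indecomposables outside $\mathcal U$ lie in $\mathcal W'$. Those in $\mathcal U$ lie in $\Sigma^d\mathcal Q$, by rigidity. So $\mathcal V\subseteq\mathcal X$, and maximality gives equality. ∎

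## 5. Finite global dimension implies (c)

In Theorem 1, (b)⇒(a) is trivial and (c)⇒(b) is Proposition 3.1. For $n=2$, (a)⇒(c) holds because $\mathsf A\simeq\operatorname{mod}\mathcal U$ is Gorenstein of dimension at most one [KZ, Theorem 4.3]. **From now on, $n\ge3$.**

**Lemma 5.1.** *Suppose that for each indecomposable $t\in\mathcal P$ there is a triangle $p\to t\to z\to\Sigma p$ with $p\in\mathcal P$, $H_0z\cong L_t$, and $H_iz=0$ for $1\le i\le d-1$. Then (c) holds.*

*Proof.* Since $H_1z=0$, the map $H_0p\to H_0t$ is injective. So every simple module has projective dimension at most one. Minimal injective resolutions therefore have length at most one, and $\operatorname{mod}\mathcal P$ is hereditary.

Fix $q\in\mathcal P$ and $1\le i\le d-1$. The covariant functor $\mathsf D(\Sigma^iq,-)|_{\mathcal P}$ is finitely generated. It sends each of the radical morphisms $p\to t$ to a surjection. So it is zero by Nakayama's lemma. ∎

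To verify the hypothesis of the lemma, we use that a composite of $n$ connecting morphisms in an $\mathcal M$-resolution vanishes for two reasons: by the ghost lemma for $\mathcal P$, and by the ghost lemma for $\mathcal U$. We compare the two resulting splittings and move their difference along the resolution. The argument is inspired by Lenzing's trace method [L].

### 5.1. A diagram of cocones

Let $x$ have finite projective dimension in $\mathsf A$. Put $y_{-1}=0$ and $y_j=\Sigma^j\Omega^j_{\mathcal M}x$ for $j\ge0$. There are triangles
$$\Sigma^jm_j\to y_j\xrightarrow{\varepsilon}y_{j+1}\to\Sigma^{j+1}m_j,$$
where $m_j\to\Omega^j_{\mathcal M}x$ is a minimal $\mathcal M$-precover. Choose $N$ with $y_j=0$ for $j\ge N$.

We construct a commutative diagram $(c_{ij})_{-1\le i\le j}$, with arrows increasing the indices. Put $c_{jj}=0$, and put $c_{ij}=y_i$ for $j\ge N$. By descending induction on $j$, and then on $i$, define $c_{ij}$ as the homotopy pullback of
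$$c_{i,j+1}\to c_{i+1,j+1}\leftarrow c_{i+1,j}.$$
In any triangulated category, pasting two homotopy cartesian squares gives a homotopy cartesian square [CF, Proposition 6.11]. So all rectangles in the diagram are homotopy cartesian.

Write $r_j=c_{-1,j}$, with maps $\rho:r_j\to r_{j+1}$. Rectangles with a zero corner show that the following sequences extend to triangles, for $0\le i\le j\le l$:
$$c_{ij}\to c_{il}\to c_{jl},\qquad r_i\to r_j\to c_{ij},\qquad r_j\to c_{ij}\to y_i,\qquad c_{ij}\to y_i\to y_j .$$
A triangle is determined up to isomorphism by one of its morphisms. The last three sequences therefore show that the arrow $r_i\to r_j$ is isomorphic to $\Sigma^{-1}(y_i\to y_j)$. This has two consequences.

**(A)** A morphism $e$ with target $r_j$ satisfies $\rho e=0$ if and only if it factors through $\Sigma^{j-1}\mathcal M$.

**(B)** Let $\mathcal C\in\{\mathcal P,\mathcal U\}$, $l>i$, and $z\in\mathcal C^{[i-1,l-2]}$. Then $\mathsf D(z,r_l)\to\mathsf D(z,c_{il})$ is injective, since $r_i\to r_l$ kills $z$ by the ghost lemma. In particular, $r_{i+n}\to c_{i,i+n}$ is a monomorphism.

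### 5.2. Lifting along towers

Let $\mathcal C\in\{\mathcal P,\mathcal U\}$. A *$\mathcal C$-tower of $z$ starting at $a$* is a sequence
$$0=z_a\to z_{a+1}\to\dots\to z_{a+n}=z$$
in which the cone of $z_l\to z_{l+1}$ lies in $\Sigma^l\mathcal C$. Towers exist because $\mathsf D=\mathcal C^{[a,a+d]}$. We have $z_l\in\mathcal C^{[a,l-1]}$ and $\operatorname{cone}(z_l\to z)\in\mathcal C^{[l,a+d]}$.

Let $i\ge0$ and $a\in\{i-1,i\}$. A *lift* of $f:z\to y_i$ along the tower is a family $\varphi_l:z_l\to c_{il}$, for $i\le l\le a+n$. It must commute with the structure maps, and $\varphi_l$ followed by $c_{il}\to y_i$ must equal $f|_{z_l}$.

**Lemma 5.2.** *If $a=i$, a lift exists. For $a\in\{i-1,i\}$, any two lifts agree at each level $l$ after composition with $c_{il}\to c_{i,l+1}$.*

*Proof.* For existence, start with $\varphi_i=0$. Given $\varphi_l$, take a triangle $\Sigma^{l-1}c\to z_l\to z_{l+1}\to\Sigma^lc$ with $c\in\mathcal C$. The composite $\Sigma^{l-1}c\to c_{il}$ vanishes in $y_i$, so it factors through $r_l$. By (A) it vanishes in $c_{i,l+1}$. Hence $\varphi_l$ extends to a morphism $z_{l+1}\to c_{i,l+1}$.

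The image of this extension in $y_i$ differs from $f|_{z_{l+1}}$ by a morphism which factors through some $g:\Sigma^lc\to y_i$. Since $y_i\to y_{l+1}$ kills $\Sigma^l\mathcal C$, the morphism $g$ lifts to $c_{i,l+1}$. Correcting the extension by this lift gives $\varphi_{l+1}$.

For the second assertion, let $(\psi_l)$ be a lift of $0$. We show by induction that $\psi_l$ vanishes in $c_{i,l+1}$. This holds for $l=i$, since $c_{ii}=0$.

The morphism $\psi_{l+1}$ comes from some $e:z_{l+1}\to r_{l+1}$. By induction, $e|_{z_l}$ vanishes in $c_{i,l+1}$. Since $z_l\in\mathcal C^{[i-1,l-1]}$, (B) gives $e|_{z_l}=0$. So $e$ factors through $\Sigma^l\mathcal C$, and $\rho e=0$ by (A). Thus $\psi_{l+1}$ vanishes in $c_{i,l+2}$. ∎

For each $i\ge0$, choose any $\mathcal C$-tower of $y_i$ starting at $i$, and any lift of $\mathrm{id}_{y_i}$. Its last component is a section $s_i^{\mathcal C}:y_i\to c_{i,i+n}$ of $c_{i,i+n}\to y_i$.

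**Lemma 5.3.** *The composite of $s_i^{\mathcal C}$ with $c_{i,i+n}\to c_{i+1,i+n+1}$ equals $s_{i+1}^{\mathcal C}\varepsilon$.*

*Proof.* Let $(z_l,\varphi_l)$ and $(z'_l,\varphi'_l)$ be the towers and lifts chosen for $y_i$ and $y_{i+1}$. The morphism $\varepsilon:y_i\to y_{i+1}$ kills $\Sigma^i\mathcal C$, so it factors through $\mathcal C^{[i+1,i+d]}$. That category has no nonzero morphisms to $\Sigma^{i+n}\mathcal C$. Hence $\varepsilon$ lifts to $g_{i+n}:z_{i+n}\to z'_{i+n}$.

For $l\le i+d$ we have $\mathsf D(z_l,\Sigma^l\mathcal C)=0$. Descending induction therefore gives compatible morphisms $g_l:z_l\to z'_l$ for $i+1\le l\le i+n$.

The families $z_l\xrightarrow{\varphi_l}c_{il}\to c_{i+1,l}$ and $\varphi'_lg_l$ are both lifts of $\varepsilon$ along $(z_l)$. Apply Lemma 5.2 at level $l=i+n$. ∎

The difference $s_i^{\mathcal P}-s_i^{\mathcal U}$ vanishes in $y_i$. By (B), it comes from a unique morphism
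$$\theta_i:y_i\to r_{i+n}.$$

**Lemma 5.4.** *We have $\rho\theta_0=0$.*

*Proof.* Lemma 5.3 and (B) give $\rho\theta_i=\theta_{i+1}\varepsilon$. Suppose that $\rho\theta_{i+1}=0$. By (A), $\theta_{i+1}$ factors through $\Sigma^{i+n}\mathcal M=S\Sigma^i\mathcal M$. Since $\varepsilon:y_i\to y_{i+1}$ kills $\Sigma^i\mathcal M$, Lemma 2.1 gives $\theta_{i+1}\varepsilon=0$. Thus $\rho\theta_i=0$. As $\theta_N=0$, descending induction proves the lemma. ∎

### 5.3. Application to simple modules

Assume (a), and let $t\in\mathcal P$ be indecomposable. There is an object $x$ with
$$H_0x\cong L_t,\qquad H_ix=0\quad(1\le i\le d-1),\qquad x\in\mathcal U*\Sigma\mathcal U.\tag{5.1}$$
To see this, let $x'$ be the cone of a presentation of $L_t$. Take a triangle $x''\to x'\to x\to\Sigma x''$ with $x''\in\mathcal P^{[1,d-1]}$ and $x\in\mathcal P^{[d,d+1]}$. Then $H_0x''=H_0\Sigma x''=0$, and (2.1) gives the remaining assertions.

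We apply §§5.1–5.2 to $x$, using the following towers of $y_0=x$.

* The $\mathcal U$-tower is constant, equal to $x$, from level $2$ on. Then $s_0^{\mathcal U}$ comes from a section $\eta:x\to c_{02}$ of $c_{02}\to x$.
* The $\mathcal P$-tower $(z_l)$ comes from the minimal $\mathcal P$-resolution of $x$ by the octahedral axiom. Denote the lift of the identity by $(\varphi_l)$. We have $z_1=t$. Since $H_1x=0$, the object $z_2$ is the cone of a minimal presentation $p_1\to t$ of $L_t$. By minimality, $z_2$ has no nonzero summand in $\Sigma\mathcal P$.

By Lemma 5.1, it suffices to show that $H_iz_2=0$ for $1\le i\le d-1$.

The existence of $\eta$ shows that $y_0\to y_2$ is zero. So $r_l\to c_{0l}$ is a split monomorphism for $l\ge2$. For $2\le l\le n$, the difference between $\varphi_l$ and the composite $z_l\to x\xrightarrow{\eta}c_{02}\to c_{0l}$ thus comes from a unique $e_l:z_l\to r_l$. These morphisms satisfy
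$$e_n=\theta_0,\qquad \rho e_l=e_{l+1}|_{z_l}.$$

**Claim 1: $\rho e_2=0$.** We have $\rho e_n=0$ by Lemma 5.4. Suppose that $\rho e_{l+1}=0$, where $2\le l\le d$. By (A), $e_{l+1}$ factors through $\Sigma^l\mathcal M$.

The cone of $z_{l+1}\to x$ lies in $\mathcal P^{[l+1,d]}$, on which $H_l$ vanishes. So $H_{l-1}z_{l+1}$ embeds in $H_{l-1}x=0$. Since $\Sigma^l\mathcal U=S\Sigma^{l-1}\mathcal P$, Serre duality gives $\mathsf D(z_{l+1},\Sigma^l\mathcal U)=0$.

Hence $e_{l+1}$ factors through $\Sigma^l\mathcal P$. But $\mathsf D(z_l,\Sigma^l\mathcal P)=0$, so $\rho e_l=0$. The claim follows by descending induction.

**Claim 2: $H_i(e_2)$ is invertible for $1\le i\le d-1$.** We have $c_{02}\cong r_2\oplus x$ and $H_ix=0$. So it suffices to show that $H_i(\varphi_2)$ is invertible.

A minimal $\mathcal M$-precover is a summand of the sum of a minimal $\mathcal P$-precover and a $\mathcal U$-precover. Therefore each $H_0m_j\to H_0\Omega^j_{\mathcal M}x$ is a projective cover. In particular, $\varphi_1:t\to c_{01}\cong m_0$ is invertible under $H_0$. Since $H_1x=0$, we have $H_0\Omega_{\mathcal M}x\cong\operatorname{rad}H_0t$. Hence $H_0m_1\cong H_0p_1$.

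Complete $(\varphi_1,\varphi_2)$ to a morphism of triangles
$$\begin{array}{ccccccc}p_1&\to&t&\to&z_2&\to&\Sigma p_1\\ \downarrow{\scriptstyle\alpha}&&\downarrow{\scriptstyle\varphi_1}&&\downarrow{\scriptstyle\varphi_2}&&\downarrow\\ m_1&\to&m_0&\to&c_{02}&\to&\Sigma m_1.\end{array}$$
The map $H_0m_1\to H_0m_0$ lands in the radical, because $m_0\to x$ factors through $c_{02}$. Since $H_0p_1$ is a projective cover of this radical, $H_0\alpha$ is a split monomorphism. By Krull–Schmidt it is invertible.

Thus the $\mathcal P$-components of $\alpha$ and $\varphi_1$ are isomorphisms. So both morphisms are invertible under $H_0,\dots,H_{d-1}$. The five lemma proves the claim.

**Conclusion.** By Claim 1, $e_2$ factors as
$$z_2\xrightarrow{g}\Sigma m_2\to\Sigma\Omega^2_{\mathcal M}x\cong r_2.$$
Under $H_1$, the second morphism is a projective cover, and the composite is invertible by Claim 2. So $H_1g$ is surjective.

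Write $m_2=q\oplus u$ with $q\in\mathcal P$ and $u\in\mathcal U$. The inclusion $\Sigma q\to\Sigma m_2$ lifts through $g$. So $\Sigma q$ is a summand of $z_2$, and $q=0$.

Therefore $H_i(\Sigma m_2)=H_{i-1}(u)=0$ for $1\le i\le d-1$. In this range $H_i(e_2)$ is both zero and invertible, so $H_iz_2=0$. This completes the proofs of Theorems 1 and 2. ∎

## 6. Necessity of finite global dimension

We now prove Theorem 3(2). If $\mathsf A$ has finite global dimension, then every $n$-cluster tilting subcategory is $\mathcal U$-silting, by Theorem 1 and Proposition 3.1(2).

For the converse we use mutation. Let $\mathcal V$ be $n$-cluster tilting, and let $v\in\mathcal V$ be indecomposable with $\nu v\cong v$. Let $\mathcal V\setminus v$ be the additive closure of the other indecomposables of $\mathcal V$.

The morphisms factoring through $\mathcal V\setminus v$ form submodules of finite colength in $\mathcal V(v,-)$ and $\mathcal V(-,v)$. These submodules are finitely generated, so $\mathcal V\setminus v$ is precovering and preenveloping. By [IYo, Theorem 5.1], replacing $v$ with the cone of its minimal $(\mathcal V\setminus v)$-preenvelope gives another $n$-cluster tilting subcategory.

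Assume only that $\mathbb E^{>0}(\mathcal V,\mathcal V)=0$ for every $\mathcal V$ obtained from $\mathcal U$ by at most two such mutations. We verify the hypothesis of Lemma 5.1 for an indecomposable $t\in\mathcal P$.

**First mutation.** Mutate $\mathcal U$ at $u=\Sigma^dt$. This gives a subcategory $\mathcal V_1$ and a triangle $u\to b\to x\to\Sigma u$ with $x\in\mathcal V_1$. By minimality, $x$ has no nonzero summand in $\mathcal U$.

As there are no loops, every radical morphism from $u$ to $\mathcal U$ factors through $b$. So the cokernel of $\mathcal U(b,-)\to\mathcal U(u,-)$ is the simple functor at $u$. Serre duality and $\nu t\cong t$ give
$$H_0x=\operatorname{Ker}(H_0\Sigma u\to H_0\Sigma b)\cong L_t.$$
Hence $x$ satisfies (5.1). Let $p_d\to\dots\to p_0=t$ be its minimal $\mathcal P$-resolution. It suffices to show that $p_j=0$ for $j\ge2$, since then $x$ is the cone of $p_1\to t$.

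For a module $K$, let $F^j(K)$ be the $j$th cohomology of the complex
$$K(p_0)\to\dots\to K(p_d)\to0.$$
If $H_iy=0$ for $1\le i\le d-1$, then
$$\mathbb E^j(x,y)\cong F^j(H_0y)\qquad(j\ge1).\tag{6.1}$$
Indeed, for $j\geq1$ the object $\Sigma\Omega_{\mathcal P}^{j+1}x$ lies in $\mathcal P^{[1,d-1]}$, so it has no nonzero morphisms to $y$. Thus $\mathsf D(\Omega^j_{\mathcal P}x,y)$ is the kernel of $\mathsf D(p_j,y)\to\mathsf D(p_{j+1},y)$. Its quotient by the image of $\mathsf D(p_{j-1},y)$ is $\mathbb E^j(x,y)$.

By minimality, $F^j(L)=L(p_j)$ for simple $L$. Taking $y=x$ in (6.1) gives
$$L_t(p_j)=F^j(L_t)=0\qquad(j\ge1).\tag{6.2}$$

**Second mutation.** Suppose that the largest $l$ with $p_l\neq0$ is at least $2$. Let $t'$ be an indecomposable summand of $p_l$. Then $t'\not\cong t$ by (6.2).

Mutate $\mathcal V_1$ at $u'=\Sigma^dt'$. This gives a subcategory $\mathcal V_2$ and a nonsplit triangle $u'\to b'\to y\to\Sigma u'$, with $x,y\in\mathcal V_2$. The triangle shows that $H_iy=0$ for $1\le i\le d-1$.

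Put $K=H_0y$. If $q\in\mathcal P$ is indecomposable and $q\not\cong t,t'$, then $\Sigma^dq\in\mathcal V_2$, so $K(q)=0$ by rigidity. On the other hand,
$$K(t')=\mathsf D(u',\Sigma^dy)\cong\mathsf D(y,\Sigma u')^*\neq0 .$$
Thus $K$ has finite length, its composition factors are among $L_t$ and $L_{t'}$, and $L_{t'}$ occurs.

Choose $K'\subseteq K$ such that $K'$ maps onto $L_{t'}$ and all composition factors of $K/K'$ are $L_t$. The functor $F^l$ is right exact and $F^l(L_{t'})\ne0$, so $F^l(K')\ne0$. By (6.2), $F^{l-1}(K/K')=0$, so $F^l(K')$ embeds in $F^l(K)$. Now (6.1) gives $\mathbb E^l(x,y)\ne0$, contrary to the assumption on $\mathcal V_2$.

Lemma 5.1 therefore gives (c), and hence (b). ∎

### Calabi–Yau dg algebras

Let $\Pi$ be a connective $(n+1)$-Calabi–Yau dg algebra with $\dim H^0\Pi<\infty$. Its cluster category $\mathsf C(\Pi)$ is $n$-Calabi–Yau, with $n$-cluster tilting object $\Pi$. The quotient functor $\operatorname{per}\Pi\to\mathsf C(\Pi)$ restricts to an additive equivalence from $\mathcal F=(\operatorname{add}\Pi)^{[0,d]}$ to $\mathsf C(\Pi)$; see [IYa].

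Following [HI], call $\Pi$ *$\mathcal F$-liftable* if every $n$-cluster tilting object is the image of a silting object in $\mathcal F$. Hanihara and Iyama prove that, when $H^0\Pi$ is hereditary, this holds exactly when $\Pi$ is quasi-equivalent to the $(n+1)$-Calabi–Yau completion of $H^0\Pi$ [HI, §1.2].

**Corollary 6.1.** *Let $n\ge3$, and suppose that the quiver of $H^0\Pi$ has no loops. Then $\Pi$ is $\mathcal F$-liftable if and only if $H^0\Pi$ is hereditary and $\Pi$ is quasi-equivalent to its $(n+1)$-Calabi–Yau completion.*

*Proof.* Take $\mathsf D=\mathsf C(\Pi)$ and $\mathcal P=\operatorname{add}\Pi$. Each $X\in\mathcal F$ lies in a triangle $X'\to P\to X\to\Sigma X'$ with $P\in\operatorname{add}\Pi$ and $X'\in(\operatorname{add}\Pi)^{[0,d-1]}$. In $\mathsf D$, the morphism $P\to X$ is a $\mathcal P$-precover.

For $Y\in\mathcal F$, both $\mathbb E^1(X,Y)$ and $\operatorname{Hom}_{\operatorname{per}\Pi}(X,\Sigma Y)$ are the cokernel of $\operatorname{Hom}(P,Y)\to\operatorname{Hom}(X',Y)$. Dimension shifting gives $\mathbb E^j(X,Y)\cong\operatorname{Hom}_{\operatorname{per}\Pi}(X,\Sigma^jY)$ for all $j\ge1$.

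So if $\Pi$ is $\mathcal F$-liftable, then $\mathbb E^{>0}(V,V)=0$ for every $n$-cluster tilting object $V$. By the proof of Theorem 3(2), $H^0\Pi$ is hereditary. The quoted theorem of [HI] gives the remaining assertion and the converse. ∎
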